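\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\Wss}{W^{ss}}

\title[Tessellation by spectral submanifolds]{Tessellation by spectral submanifolds in time delay systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A spectral submanifold (SSM) of a delay equation is an invariant manifold tangent to a spectral subspace at a stationary state. Buza and Haller constructed one SSM that attracts nearby trajectories, and asked whether SSMs tessellate the complement of the strong stable manifold. Under the hypotheses of their theorem, we characterize the trajectories that eventually lie \emph{on} an SSM of the same smoothness. We then answer their question at stable stationary states. Given backward uniqueness and one more derivative, a continuous family of SSMs, disjoint away from the stationary state, captures every nearby trajectory off the strong stable manifold within a fixed time. If the manifolds may have boundary, the tessellation holds from time zero, and for a large class of equations it fills the entire basin of attraction. No nonresonance condition is used. We also show that the smoothness is optimal, and that neither the waiting time nor backward uniqueness can be dropped.
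\end{abstract}

\maketitle

\section{Introduction}

Model reduction for a delay differential equation (DDE) replaces an evolution on a function space by an ordinary differential equation in a few variables. Near a stationary state, this can be done by restriction to a spectral submanifold (SSM), a locally invariant manifold tangent to the span of the dominant eigenfunctions \cite{HP16,SOS25}. The rigorous basis for this procedure is the main theorem of Buza and Haller \cite{BH25}. It provides one SSM, whose smoothness is set by a spectral gap, and shows that trajectories staying near the stationary state approach it exponentially fast. Versions for periodic delays and for continuum vibrations have since appeared in \cite{ABH26} and \cite{BH26}.

SSMs are rarely unique. For ordinary differential equations with a nonresonant stable fixed point, Haller et al.\ \cite{HKLA23} used Sternberg's linearization to exhibit a family of SSMs of fractional smoothness that fills the complement of the strong stable manifold. An observed trajectory then lies on an SSM, and fitting an SSM to it involves no modelling error. Section 9 of \cite{BH25} asks whether such a tessellation exists for DDEs, where Sternberg's theorem is unavailable. The difficulty is irreversibility. A manifold cannot be transported backwards in time, and a typical initial function has no past at all.

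Several earlier works deal with the freedom in choosing an invariant manifold. Sijbrand \cite{Sij85} showed how the cutoff function selects a center manifold, and studied the solutions common to different ones. Homburg \cite{Hom06} gave an elementary construction of $C^1$ invariant manifolds near attracting fixed points. Bonatti and Crovisier \cite{BC16} characterized the partially hyperbolic compact invariant sets that lie in a center manifold; our first theorem is similar in spirit. More recently, Kogelbauer and de la Llave \cite{KL26} constructed SSMs of fractional smoothness at resonances. All of these results concern invertible systems in finite dimensions. For semiflows, Buza \cite{Buz25} constructed smooth invariant foliations about stable equilibria. We know of no earlier tessellation by SSMs for a nonlinear DDE.

In this work, we replace attraction to an SSM by containment in one, and then construct the tessellation. The construction uses the infinite dimension of the phase space. The semiflow maps bounded sets into compact ones, and a compact set leaves enough room to push whole families of manifolds apart.

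\subsection{Overview}

We consider
\begin{equation}\label{eq:DDE}
\dot x(t)=f(x_t),\qquad x_0=u\in X:=C([-h,0];\R^n),
\end{equation}
where $x_t(\theta)=x(t+\theta)$, $f$ is $C^k$ and $f(0)=0$. Let $\varphi_t$ be the semiflow, and $A$ the generator of its linearization at $0$. As in \cite{BH25}, let $\Sigma=\{\lambda\in\sigma(A)\mid\re\lambda\ge\gamma\}$, and put
\[
\alpha=\inf\re\Sigma,\qquad \beta=\sup\re(\sigma(A)\setminus\Sigma).
\]
Theorem 1 of \cite{BH25} gives an attracting SSM of class $C^r$ for integers $r\le k$ with $\beta<r\alpha$. Below, $r$ is any real number in $[1,k]$ that satisfies this inequality, and $\Wss$ is the strong stable manifold.

\begin{theorem}
Every trajectory that tends to $0$ outside $\Wss$ lies on an SSM of class $C^r$ after a finite time. The same is true of every trajectory that stays near $0$ and has a non-recurrent asymptotic phase.
\end{theorem}

Theorem~\ref{thm:one} states this as a necessary and sufficient condition. It allows center and unstable eigenvalues, and $k=1$. The next result answers the question of \cite{BH25}.

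\begin{theorem}
Suppose that $0$ is linearly stable, that backward solutions are unique, and that $r\le k-1$. Then there is a continuous family of $C^r$ SSMs, any two of which meet only at $0$, such that every trajectory starting near $0$ and outside $\Wss$ lies on exactly one of them after a fixed time. All these SSMs carry the same reduced dynamics.
\end{theorem}

For the precise version, see Theorem~\ref{thm:two}. Some waiting time is unavoidable, because a generic point of $X$ lies on no finite-dimensional invariant manifold without boundary. It disappears once boundaries are admitted.

\begin{theorem}
Suppose that $0$ is linearly stable and $r\le k-1$. A small positively invariant neighbourhood of $0$, less $\Wss$, is tessellated by SSMs with boundary if and only if no two of its trajectories merge. If the linearized solution operators have dense range, the same holds for the whole basin of attraction.
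\end{theorem}

This is Theorem~\ref{thm:three}. Proposition~\ref{prop:sharp} shows in what sense the three results are optimal.

Section~\ref{sect:DDE} fixes the setting, Section~\ref{sect:statement} states the results, and Section~\ref{sect:examples} gives examples. The proofs occupy Sections \ref{sect:one}--\ref{sect:three}. Two smoothness lemmas are proved in the appendices.

\section{Delay equations}\label{sect:DDE}

\subsection{Setting}

We write $L=Df(0)$, $R=f-L$ and $T(t)=D\varphi_t(0)$. Let $P$ be the spectral projection of $\Sigma$ and $Q=\mathrm{id}-P$. Their ranges are $X_\Sigma$ and $X_{\Sigma'}$. The first has finite dimension $d$, and the second is infinite dimensional. We put $\ell=\lfloor r\rfloor$ and $m=\lceil r\rceil$. For non-integer $r$, the class $C^r$ consists of the $C^\ell$ maps whose $\ell$-th derivative is locally H\"older with exponent $r-\ell$.

If $\alpha>0$, the SSM is the unique strong unstable manifold, and there is nothing to choose. We therefore take $\alpha\le0$, and fix
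\[
\beta<\beta_0<\beta'<\alpha'<\alpha_0<\alpha\qquad\text{with}\qquad\beta'<r\alpha'.
\]
Two trajectories are \emph{synchronized} if their difference is $O(e^{\beta't})$ as $t\to\infty$. The set $\Wss$ consists of the points whose trajectories are synchronized with $0$. A \emph{tail} of the trajectory of $u$ is a set $\{\varphi_t(u)\mid t\ge t_0\}$.

\begin{definition}
A \emph{$C^r$ SSM} is a $C^r$ submanifold $M$ without boundary that is tangent to $X_\Sigma$ at $0$ and locally invariant: for some open $U'\supset M$, trajectories starting in $M$ stay in $M$ while they stay in $U'$. It is \emph{flat} if it is the graph of a $1$-Lipschitz map from an open subset of $X_\Sigma$ to $X_{\Sigma'}$, in the norm fixed below.

An \emph{extended $C^r$ SSM} is a positively invariant topological submanifold of dimension $d$, possibly with boundary, which agrees with a $C^r$ SSM near $0$ and on which every $\varphi_t$ is injective.
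\end{definition}

Each $\varphi_t$ is $C^k$ \cite[Proposition 4]{BH25}. A solution is $C^{j+1}$ on $(jh,\infty)$ for $j\le k$, and $(t,u)\mapsto\varphi_t(u)$ is $C^j$ on $\{t>jh\}$; see Appendix~\ref{app:flow}. We let $X_1\subset X$ be the dense subspace of functions that are $C^1$ on some interval $[-\tau,0]$, $\tau>0$. It contains $X_\Sigma$ and the range of $\varphi_t$ for every $t>0$.

\subsection{Cones}

Choose a Euclidean norm on $X_\Sigma$ with $\langle A\xi,\xi\rangle\ge\alpha_0|\xi|^2$. If $0$ is linearly stable, choose it so that this quadratic form is also negative definite. On $X_{\Sigma'}$ put $|z|=\sup_{t\ge0}e^{-\beta_0t}|T(t)z|_\infty$. On $X$ we use the equivalent norm $|u|=\max\{|Pu|,|Qu|\}$, and we let $\mathcal C=\{|Qu|\le|Pu|\}$.

If $|\dot v(t)-Lv_t|\le\varepsilon|v_t|$, the variation of constants formula gives, for Dini derivatives,
\begin{equation}\label{eq:dini}
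D^+|Qv_t|\le\beta_0|Qv_t|+C\varepsilon|v_t|,\qquad D_+|Pv_t|\ge\alpha_0|Pv_t|-C\varepsilon|v_t|.
\end{equation}
For small $\varepsilon$, it follows that
\begin{equation}\label{eq:cone}
v_0\in\mathcal C\quad\Longrightarrow\quad v_t\in\mathcal C\ \text{ and }\ |Pv_t|\ge e^{\alpha't}|Pv_0|\quad\text{for all }t\ge0.
\end{equation}
This applies to differences of solutions and to the variational equation, wherever the nonlinearity is $\varepsilon$-Lipschitz. In particular, the difference of two synchronized trajectories can lie in $\mathcal C$ only when it vanishes.

\subsection{Invariant manifolds of modified equations}

Let $G:X\to\R^n$ be bounded, with $G(0)=0$ and $\lip(G)\le\varepsilon$. We recall the following facts about the equation $\dot x=Lx_t+G(x_t)$.

\begin{proposition}[{\cite[Theorem 1.1]{CHT97}, \cite[Theorem 28 and Appendix C]{BH25}}]\label{prop:CHT}
For small $\varepsilon$, the following hold.
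\begin{enumerate}[label=\upshape(\roman*)]
\item There is a bounded $1$-Lipschitz map $\phi_G:X_\Sigma\to X_{\Sigma'}$ whose graph $W_G$ is invariant and carries a flow. The backward trajectory in $W_G$ through $\xi+\phi_G(\xi)$ is the unique fixed point of $y\mapsto T(\cdot)\xi+\mathcal K(G\circ y)$ in the space with norm $\sup_{s\ge0}e^{\alpha's}|y_{-s}|$. Here $\mathcal K$ is a linear operator independent of $G$, and $\varepsilon\|\mathcal K\|\le1/2$.
\item For every $u$, the points whose trajectories are synchronized with that of $u$ form a Lipschitz graph over $X_{\Sigma'}$, the \emph{leaf} of $u$. It meets $W_G$ in exactly one point.
\end{enumerate}
\end{proposition}

If $G'$ is a second such map, and $y$ is the trajectory in $W_G$ with $Py_0=\xi$, then (i) gives
\begin{equation}\label{eq:pert}
|\phi_{G'}(\xi)-\phi_G(\xi)|\le2\|\mathcal K\|\sup_{s\ge0}e^{\alpha's}|(G'-G)(y_{-s})|.
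\end{equation}

\begin{lemma}\label{lem:smooth}
If, in addition, $G$ is $C^k$ with bounded derivatives and $DG(0)=0$, then $\phi_G$ is $C^r$ and $D\phi_G(0)=0$.
\end{lemma}

\begin{proof}
See Appendix~\ref{app:jets}.
\end{proof}

To localize \eqref{eq:DDE}, we cut off pointwise, as in \cite{BR19}. Let $\kappa\in C_c^\infty(\R^n;\R^n)$ be the identity on the unit ball, and put $R_\delta(u)=R(\delta\,\kappa\circ(u/\delta))$. For small $\delta$, this map satisfies the hypotheses of Lemma~\ref{lem:smooth}, has Lipschitz constant at most $\varepsilon/2$, and equals $R$ on $\{|u|_\infty<\delta\}$. We write
\[
\bar f=L+R_\delta,\qquad W^\Sigma=W_{R_\delta},\qquad U_0=\{|u|_\infty<\delta/2\}.
\]
The \emph{asymptotic phase} of $u$ is the point where its leaf meets $W^\Sigma$.

\section{Statement of results}\label{sect:statement}

Our first result uses only the hypotheses of \cite{BH25}.
\begin{enumerate}[label=(A.\arabic*)]
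\item\label{A1} (Setup) The map $f$ is $C^k$ near $0$, with $k\ge1$ and $f(0)=0$. The sets $\Sigma$ and $\sigma(A)\setminus\Sigma$ are nonempty, and $\alpha\le0$.
\item\label{A2} (Spectral gap) The real number $r\in[1,k]$ satisfies $\beta<r\alpha$.
\end{enumerate}

\begin{theorem}\label{thm:one}
Assume \ref{A1} and \ref{A2}. Suppose that the trajectory of $u$ stays in $U_0$. Let $w$ be its asymptotic phase and $\omega(u)$ its limit set. The following are equivalent.
\begin{enumerate}[label=\upshape(\alph*)]
\item Some flat $C^r$ SSM contains the closure of a tail of the trajectory.
\item Either $w\notin\omega(u)$, or the trajectory merges with that of $w$ in finite time.
\end{enumerate}
In particular, {\upshape(a)} holds if $\varphi_t(u)\to0$ and $u\notin\Wss$.
\end{theorem}

\begin{proof}
See Section~\ref{sect:one}.
\end{proof}

The SSM that we construct for (a) is an open part of $W_G$, for some $G$ that equals $R$ near $0$. By Proposition~\ref{prop:CHT}(ii), it has the same attraction property near $0$ as the manifold of \cite{BH25}.

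For a tessellation we need two more assumptions. Stability is natural here, since all SSMs contain the local unstable manifold.
\begin{enumerate}[label=(A.\arabic*)]
\setcounter{enumi}{2}
\item\label{A3} (Stability and regularity) All eigenvalues of $A$ have negative real part, and $r\le k-1$.
\item\label{A4} (Backward uniqueness) There is a neighbourhood of $0$ on which every $\varphi_t$ is injective.
\end{enumerate}

\begin{theorem}\label{thm:two}
Assume \ref{A1}--\ref{A4}, and let $t_*>(m+1)h$. There are a positively invariant open neighbourhood $U$ of $0$, a $C^m$ submersion $\pi:U\to X_\Sigma$, a $C^m$ semiflow $\psi$ on $\pi(U)$ with $\pi\circ\varphi_t=\psi_t\circ\pi$, and a family $\mathcal M$ of subsets of $U$ with the following properties.
\begin{enumerate}[label=\upshape(\roman*)]
\item \textup{(Invariant manifolds)} Every $M\in\mathcal M$ is a positively invariant $C^r$ SSM. The map $\pi$ sends it $C^r$-diffeomorphically onto an open disc, and so conjugates its dynamics to $\psi$.
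\item \textup{(Tessellation)} Distinct members of $\mathcal M$ meet only at $0$. For every $u\in U\setminus\Wss$, exactly one member $M(u)$ contains $\varphi_t(u)$ for all $t\ge t_*$.
\item \textup{(Continuity)} If $u_j\to u$ in $U\setminus\Wss$, then the inverses of $\pi|_{M(u_j)}$ converge to the inverse of $\pi|_{M(u)}$ in $C^\ell$, on a fixed ball about $0$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Section~\ref{sect:two}.
\end{proof}

\begin{remark}\label{rem:sub}
It suffices to have \ref{A4} within a closed, infinite-dimensional, positively invariant subspace $X_0\supset X_\Sigma$ that contains $\varphi_h(U)$. The proof is unchanged, except that all sections in it are given values in $X_0$.
\end{remark}

The set $U$ is constructed without using \ref{A4}, and it appears again in the next statement.

\begin{theorem}\label{thm:three}
Assume \ref{A1}--\ref{A3}. Let $V\ni0$ be an open, positively invariant subset of the basin of attraction of $0$. Suppose that either
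\begin{enumerate}[label=\upshape(\alph*)]
\item $V\subset U$, or
\item $D\varphi_t(u)$ has dense range for all $u\in V$ and $t>0$.
\end{enumerate}
Then every point of $V\setminus\Wss$ lies on an extended $C^r$ SSM contained in $V$. Moreover, $V\setminus\Wss$ is a disjoint union of sets $M\setminus\{0\}$, with $M$ an extended $C^r$ SSM, if and only if every $\varphi_t$ is injective on $V\setminus\Wss$.
\end{theorem}

\begin{proposition}\label{prop:sharp}
The following limitations hold.
\begin{enumerate}[label=\upshape(\roman*)]
\item \textup{(Smoothness)} Assume \ref{A1}, with $\alpha<0$ and with $\beta/\alpha<k$ not an integer. For every $\rho>\beta/\alpha$, some trajectory tending to $0$ outside $\Wss$ has no tail on a $C^\rho$ SSM.
\item \textup{(Boundaries)} The interior points of all finite-dimensional, locally invariant topological manifolds lie in the meagre set $X_1$.
\item \textup{(Waiting time)} For $\dot x(t)=-x(t-h)$ and integer $r$, the conclusion of Theorem~\ref{thm:two} fails if $t_*<mh$.
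\item \textup{(Backward uniqueness)} Theorem~\ref{thm:two} is false without \ref{A4}.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:three} and Proposition~\ref{prop:sharp}]
See Section~\ref{sect:three}.
\end{proof}

\section{Examples}\label{sect:examples}

\subsection{One discrete delay}

Let $\dot x(t)=g(x(t),x(t-h))$, where $g$ is smooth, $g(a,\cdot)$ is injective and $D_2g$ is invertible. Then $x(t)$ and $\dot x(t)$ determine $x(t-h)$, so every $\varphi_t$ is injective. The variational equation can also be solved for its delayed term. For $0<t\le h$, the range of $D\varphi_t(u)$ therefore contains every $C^1$ function that satisfies the variational equation at its right endpoint. These functions are dense, and dense range is preserved under composition.

If $0$ is linearly stable, Theorem~\ref{thm:two} applies, and Theorem~\ref{thm:three} applies to the whole basin. This covers the equations
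\[
\dot x(t)=-x(t-h)+x(t)-\sin x(t),\qquad \dot x(t)=-x(t-h)-x(t)^3
\]
of \cite[Section 5]{BH25}, for $h<\pi/2$. For Wright's equation in the form $\dot x(t)=a(1-e^{x(t-1)})$ with $0<a\le3/2$, the basin is all of $X$ \cite{Wri55}. Thus $X\setminus\Wss$ itself is tessellated.

A second-order equation $\ddot x=g(x,\dot x,x(t-h))$, with $g$ injective in its last argument, is covered by Remark~\ref{rem:sub} with $X_0=\{(u_1,u_2)\mid u_2=u_1'\}$.

\subsection{The Cushing equation}

Consider
\[
\dot x(t)=b\int_0^hx(t-\theta)\,d\theta+a\big(x(t)-\sin x(t)\big),\qquad b\ne0.
\]
Suppose that the difference $v$ of two solutions vanishes on $[t_1,\infty)$. Then $\int_{t-h}^tv=0$ for $t\ge\max\{t_1,0\}$. Differentiating gives $v(t-h)=0$ for these $t$, so \ref{A4} holds.

For $b=-3$ and $h=1$, the leading pair of eigenvalues has $\alpha\approx-0.387$, and $\beta\approx-3.33$ \cite[Section 5.1]{BH25}. Hence $\beta/\alpha\approx8.6$. Theorem~\ref{thm:two} gives a tessellation by surfaces of class $C^r$ for each $r<\beta/\alpha$. By Proposition~\ref{prop:sharp}(i), there is none for $r>\beta/\alpha$.

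\section{Proof of Theorem~\ref{thm:one}}\label{sect:one}

Let $x$ be the solution with $x_0=u$. Let $y$ be the solution of $\dot y=\bar f(y_t)$ on $\R$ that lies in $W^\Sigma$ and has $y_0=w$. Then $\omega(u)=\omega(w)$.

Suppose that (a) holds and $w\in\omega(u)$. For large $t$, both $x_t$ and $y_t\in\omega(u)$ lie on the flat SSM. Their difference is then in $\mathcal C$, so it vanishes by \eqref{eq:cone}. This proves (b).

Conversely, if the two trajectories merge, then $W^\Sigma\cap\{|\cdot|_\infty<\delta\}$ proves (a). Assume from now on that $w\notin\omega(w)$. We shall modify $\bar f$ in a thin tube so that the invariant manifold is steered onto $x$.

\subsection{Separation along the asymptotic phase}

The curve $\eta(t)=Py_t$ solves an autonomous equation with a globally Lipschitz vector field. Hence there is $\sigma\in(0,1/3)$ such that
\begin{equation}\label{eq:slow}
|\dot\eta(t')-\dot\eta(t)|\le\tfrac14|\dot\eta(t)|\qquad\text{for }|t-t'|\le3\sigma.
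\end{equation}
Since $w\notin\omega(w)$, the curve is injective, avoids $0$ and $P\omega(w)$, and has nonzero velocity.

Put $t_1=(k+1)h+1$ and $\Lambda=t_1+h+2$, and let $s_0>0$ be a number chosen later. For $t\in[0,\Lambda]$, $t'\ge-s_0$ and $|t-t'|\ge\sigma$, the quantities $|\eta(t)|$ and $|\eta(t)-\eta(t')|$ have a positive lower bound. Now move the origin of time to a large $\tau$, keeping the names $x,y,\eta$, and set
\[
\epsilon_1=e^{\beta'\tau}\ \ll\ \epsilon_2=e^{(\alpha'+\beta')\tau/2}\ \ll\ \epsilon_3=e^{\alpha'\tau}.
\]
By \eqref{eq:cone}, for the same $t$ and $t'$,
\begin{equation}\label{eq:sep}
|\eta(t)|\ge c\epsilon_3,\qquad|\eta(t)-\eta(t')|\ge c\epsilon_3,\qquad\nu:=|\dot\eta(0)|\ge c\epsilon_3.
\end{equation}
Also $|x_t-y_t|\le C\epsilon_1$ for all $t\ge0$, and $|\dot y_t|=|\dot\eta(t)|$ is comparable to $\nu$ on $[0,\Lambda]$. Here and below, $c>0$ may depend on $s_0$, while $C$ does not. Neither depends on $\tau$, and $o(\cdot)$ refers to $\tau\to\infty$.

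\subsection{A connecting path}

Let $\mathcal V=\{v\in X\mid Pv=\eta(0),\ |v-y_0|\le\epsilon_1\}$. For $v\in\mathcal V$, let $z$ solve $\dot z=\bar f(z_t)$ with $z_0=v$. Fix a smooth function $\chi$ equal to $0$ for $t\le t_1$ and to $1$ for $t\ge t_1+1$. Put
\[
q=z+\chi\,(x-z),\qquad\xi(t)=Pq_t,\qquad\Delta(t)=\dot q(t)-\bar f(q_t)\quad(t>0).
\]
The defect $\Delta$ is $C^k$ and is supported in $[t_1,\Lambda-1]$. The curve $\xi$ is $C^{k+1}$ for $t>t_1-1$.

By Gronwall's inequality, $|q_t-y_t|\le C\epsilon_1$ for $t\ge0$. For $p\in\{x,z,q\}$ and $h<t\le\Lambda$, both $|p_t-y_t|$ and $|\dot p_t-\dot y_t|$ are at most $C\epsilon_1$. The points $y_t$ lie in a fixed compact set, and $D\bar f$ is continuous. Therefore
\[
D\bar f(p_t)\dot p_t-D\bar f(y_t)\dot y_t=O(\epsilon_1)+o(1)\nu=o(\nu).
\]
For $p=x$ and $p=z$ the left side is $\ddot p-\ddot y$, so that $\ddot q-\ddot y=o(\nu)$ as well. It follows that, uniformly in $v$,
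\begin{equation}\label{eq:defect}
|\Delta|\le C\epsilon_1,\qquad|\dot\Delta|=o(\nu).
\end{equation}

\subsection{Absorbing the defect}

Choose finitely many smooth functions $\chi_i$, independent of $\tau$, whose sum is $1$ on $[t_1,\Lambda-1]$. We take $\chi_i$ supported in $[a_i-\sigma,a_i+\sigma]$, with $a_i\in[t_1,\Lambda-1]$. Let $I_i=(a_i-3\sigma,a_i+3\sigma)$ and $n_i=\dot\eta(a_i)/|\dot\eta(a_i)|$. By \eqref{eq:slow}, we have $\langle n_i,\dot\xi\rangle\ge\nu/C$ on $I_i$. The equation $\langle n_i,\xi(\vartheta)-\zeta\rangle=0$ thus defines a $C^k$ function $\vartheta=\vartheta_i(\zeta)\in I_i$ on a slab in $X_\Sigma$, and $|\nabla\vartheta_i|\le C/\nu$.

Let $b$ be a smooth function supported in the unit ball of $X_\Sigma$, with $b(0)=1$. Define
\[
g_v(\zeta)=\sum_i(\chi_i\Delta)\big(\vartheta_i(\zeta)\big)\;b\!\left(\frac{\zeta-\xi(\vartheta_i(\zeta))}{\epsilon_2}\right),
\]
where each term is extended by zero outside its slab. This function is $C^k$ with compact support, and it depends continuously on $v$ in the supremum norm. By \eqref{eq:defect},
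\[
|g_v|\le C\epsilon_1,\qquad\lip(g_v)\le C\,\frac{\epsilon_1+o(\nu)}{\nu}+C\,\frac{\epsilon_1}{\epsilon_2}=o(1).
\]
The $i$-th term is supported within distance $\epsilon_2$ of $\xi([a_i-\sigma,a_i+\sigma])$. At $\zeta=\xi(t)$, it equals $\chi_i\Delta(t)$ if $t\in I_i$. By \eqref{eq:sep}, it vanishes for all other $t\ge0$ once $\tau$ is large. Hence
\begin{equation}\label{eq:absorb}
g_v(Pq_t)=\Delta(t)\qquad\text{for all }t>0.
\end{equation}
By \eqref{eq:sep} again, the support of $g_v$ has positive distance from $0$, from $\xi([\Lambda,\infty))$ and from $\eta([-s_0,0])$. For large $\tau$, Proposition~\ref{prop:CHT} and Lemma~\ref{lem:smooth} apply to $G_v=R_\delta+g_v\circ P$.

\subsection{Matching the past}

The remote past of $y$ may return to the tube, so $W_{G_v}$ need not contain $y_0$. We therefore solve for $v$. Let $\mathcal S(v)=\eta(0)+\phi_{G_v}(\eta(0))$. By \eqref{eq:pert},
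\[
|\mathcal S(v)-y_0|\le Ce^{\alpha's_0}\epsilon_1.
\]
Choose $s_0$ with $Ce^{\alpha's_0}\le1$, and then take $\tau$ large. Now $\mathcal S$ maps the closed convex set $\mathcal V$ to itself, and it is continuous by \eqref{eq:pert}. Its values are segments of solutions with a uniform bound on the derivative, so its range is precompact. Schauder's theorem gives a fixed point $v$.

For this $v$, we have $q_0\in W_{G_v}$, and by \eqref{eq:absorb} the path $q$ solves $\dot q=Lq_t+G_v(q_t)$. Thus $x_t=q_t\in W_{G_v}$ for all $t\ge\Lambda$. On the open set
\[
U'=\{a\in X\mid |a|_\infty<\delta,\ Pa\notin\operatorname{supp}g_v\}
\]
the modified equation is \eqref{eq:DDE}. This set contains $0$ and the closure of $\{x_t\mid t\ge\Lambda\}$. Hence $W_{G_v}\cap U'$ is the SSM required in (a).

Finally, if $\varphi_t(u)\to0$ and $u\notin\Wss$, then $\omega(u)=\{0\}$ and $w\ne0$, so (b) holds. \qed

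\section{Proof of Theorem~\ref{thm:two}}\label{sect:two}

Throughout this section we assume \ref{A1}--\ref{A3}, so that $m\le k-1$.

\subsection{A smooth phase map}

The following lemma is close to the foliation theorem of \cite{Buz25}. We give a short proof by the sequence-space method of Irwin.

\begin{lemma}\label{lem:pi}
Near $0$ there is a $C^m$ map $\pi$ into $X_\Sigma$, with $\pi(0)=0$ and $D\pi(0)=P$, such that $\pi(u)=\pi(u')$ if and only if the trajectories of $u$ and $u'$ are synchronized. The maps $\psi_t=\pi\circ\varphi_t|_{X_\Sigma}$ are embeddings and satisfy $\pi\circ\varphi_t=\psi_t\circ\pi$. They form a jointly $C^m$ semiflow, with vector field $A\xi+o(|\xi|)$.
\end{lemma}

\begin{proof}
Let $F=\varphi_1$, and let $c_0$ be the space of null sequences in $X$. Composition with a $C^j$ map fixing $0$ is a $C^j$ operation on such sequences \cite[Theorem 6]{Irw72}. Since $\|T(1)\|<1$, the implicit function theorem shows that the orbit $(u_j)=(F^j(u))\in c_0$ is a $C^k$ function of small $u$.

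Put $b=e^{\beta'}$. The sequence $u_j+b^jv_j$, with $(v_j)\in c_0$, is an orbit starting in $X_\Sigma$ if
\[
Q(u+v_0)=0,\qquad v_{j+1}=b^{-1}\int_0^1DF(u_j+sb^jv_j)\,ds\;v_j.
\]
These equations are $C^{k-1}$ in $(u,v)$. Their derivative in $v$ at the origin is
\[
v\mapsto\big(Qv_0,\ (v_{j+1}-b^{-1}T(1)v_j)_j\big).
\]
It is an isomorphism onto $X_{\Sigma'}\times c_0$, because $b^{-1}T(1)$ contracts $X_{\Sigma'}$ and expands $X_\Sigma$. Solving for $v$, we obtain a $C^{k-1}$ map $\pi(u)=u+v_0$ with $D\pi(0)=P$. The trajectories of $u$ and $\pi(u)$ are synchronized. By \eqref{eq:cone}, distinct points of $X_\Sigma$ do not have synchronized trajectories. This gives the description of the fibres, the identity $\pi\circ\varphi_t=\psi_t\circ\pi$, and the injectivity of $\psi_t$.

The derivative $D\varphi_t$ maps $X_\Sigma$ injectively into $\mathcal C$, and $D\pi$ annihilates no nonzero vector of $\mathcal C$. Hence $\psi_t$ is an embedding. Fix $t_2>mh$. The identity $\psi_{t_2}\circ\psi_t=\pi\circ\varphi_{t_2+t}|_{X_\Sigma}$ shows that $\psi$ is jointly $C^m$. Differentiate it at $t=0$, and use $\partial_t\varphi_t(\xi)=Ae^{At}\xi+o(|\xi|)$ at $t=t_2$. This gives the form of the vector field.
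\end{proof}

We use $(\xi,z)=(\pi(u),Qu)$ as $C^m$ coordinates near $0$. For a small $\varrho>0$, let
\[
U=\{|\xi|<\varrho,\ |z|<\varrho\},\qquad\Sp=\{\xi\in X_\Sigma\mid|\xi|=\varrho\},\qquad B=\{z\in X_{\Sigma'}\mid|z|<\varrho\}.
\]
Along nonzero orbits, $|\psi_t(\xi)|$ decreases strictly. By \eqref{eq:dini}, $U$ is positively invariant, and $\sup\{|z|\mid(\xi,z)\in\varphi_h(U)\}<\varrho$. Note that $\Wss\cap U=\{\xi=0\}$.

The map $(s,p)\mapsto\psi_s(p)$ from $[0,\infty)\times\Sp$ to the punctured closed ball is an injective and proper local diffeomorphism. It is therefore a $C^m$ diffeomorphism. If $\pi(u)=\psi_s(p)$, we call $s$ the \emph{level} of $u$ and $p$ its \emph{angle}. The points of level $s>0$ form a set $U_s$, which we identify with $\Sp\times B$ through $(p,z)$. The map $\varphi_t$ sends $U_s$ into $U_{s+t}$ and preserves angles.

\subsection{Spheres generate SSMs}

A \emph{generator} is a $C^m$ map $\Gamma:\Sp\to U\setminus\Wss$ such that the angle of $\Gamma(p)$ is a diffeomorphism of $\Sp$. This is an open condition. Every section $\zeta\in C^m(\Sp;B)$ gives a generator at each level, namely its graph in $U_s$.

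\begin{lemma}\label{lem:gen}
If $\Gamma$ is a generator, then $(t,p)\mapsto\varphi_t(\Gamma(p))$ is injective on $[0,\infty)\times\Sp$, and
\[
M_\Gamma=\{0\}\cup\{\varphi_t(\Gamma(p))\mid t>mh,\ p\in\Sp\}
\]
is a positively invariant $C^r$ SSM. It is a graph $z=\phi(\xi)$ over an open disc. If $\Gamma_j\to\Gamma$ in $C^m$, then $\phi_j\to\phi$ in $C^\ell$ on a fixed ball about $0$.
\end{lemma}

\begin{proof}
The map $(t,p)\mapsto\pi(\varphi_t(\Gamma(p)))=\psi_t(\pi(\Gamma(p)))$ is injective, and is a $C^m$ diffeomorphism from $(mh,\infty)\times\Sp$ onto a punctured open disc. So $M_\Gamma$ is the graph of a continuous map $\phi$, which is $C^m$ away from $0$.

In our coordinates, the time-one map is $C^m$, has first component $\psi_1(\xi)$, and has derivative close to $T(1)$. Differentiating the invariance equation gives
\[
\|D\phi(\psi_1(\xi))\|\le e^{\beta'-\alpha'}\|D\phi(\xi)\|+C\varepsilon,
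\]
where $\varepsilon$ is as small as we wish if $\varrho$ is small. Hence $\|D\phi\|\le1$ on $B_0\setminus\{0\}$, for some closed ball $B_0$. Let $N$ be the closure of $B_0\setminus\psi_1(B_0)$. It is compact and does not contain $0$.

Every $\xi\in B_0\setminus\{0\}$ equals $\psi_j(\xi')$ for some $\xi'\in N$, and $j\to\infty$ as $\xi\to0$. By Lemma~\ref{lem:jets}(ii), the $\ell$-jet of $\phi$ has a limit as $\xi\to0$, and the limiting slope is zero. Thus $\phi$ is $C^\ell$ and $D\phi(0)=0$. The same lemma, applied to the jets of $\phi_j$ at points $\xi_j\to0$, gives the last assertion; convergence away from $0$ is clear.

If $r$ is not an integer, pull a pair $\xi,\xi'\in B_0$ back by $\psi_1$ until one of the two points lies in $N$. For such pairs, $D^\ell\phi$ satisfies a uniform H\"older estimate, because it is bounded on $B_0$ and is $C^1$ near $N$. Lemma~\ref{lem:jets}(iii) transfers this estimate to $\xi,\xi'$, with a constant independent of the number of steps.
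\end{proof}

\subsection{Extending compact families of disjoint spheres}

The next lemma is the main step. It is a fibred version of the extension of embeddings of compact sets that underlies Sakai's characterization of direct limits of Hilbert cubes \cite{Sak84}.

\begin{lemma}\label{lem:extend}
Let $B$ be an open ball in an infinite-dimensional Banach space $Z$. Let $\mathcal L\subset C^m(\Sp;B)$ be a compact, possibly empty, set of sections with pairwise disjoint graphs. Let $K\subset\Sp\times B$ be compact. Then $\mathcal L$ is contained in a compact set $\mathcal L'\subset C^m(\Sp;B)$ of sections whose graphs are pairwise disjoint and cover $K$.
\end{lemma}

\begin{proof}
The union $Y$ of the graphs in $\mathcal L$ is compact, and we may assume $Y\subset K$. Write $y=(p_y,z_y)$ for points of $K$. Evaluation $\mathcal L\times\Sp\to Y$ is a continuous bijection of compact sets. Hence the section $\lambda(y)\in\mathcal L$ through $y\in Y$ depends continuously on $y$.

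\emph{Step 1: a section through every point.} By Dugundji's theorem \cite{Dug51}, $\lambda$ extends to a continuous map $\lambda_0:K\to C^m(\Sp;Z)$. Put
\[
\lambda_1(y)=\lambda_0(y)+z_y-\lambda_0(y)(p_y).
\]
This equals $\lambda(y)$ for $y\in Y$, so it takes values in $B$ for $y$ in a neighbourhood of $Y$. Let $\chi:K\to[0,1]$ be continuous, supported in this neighbourhood, and equal to $1$ on $Y$. Then
\[
\lambda_2(y)=\chi(y)\lambda_1(y)+(1-\chi(y))z_y
\]
defines a continuous map $K\to C^m(\Sp;B)$. It extends $\lambda$, and the graph of $\lambda_2(y)$ passes through $y$.

\emph{Step 2: independent directions.} Let $E$ be the linear span of the compact set $\{\lambda_2(y)(p)\mid y\in K,\ p\in\Sp\}$. It is an increasing union of compact sets $E_j$. We claim that there is $\iota\in C(K;Z)$ such that $\iota(y)$ and $\iota(y')$ are linearly independent modulo $E$ whenever $y\ne y'$.

Let $\mathcal O_j$ be the set of all $\iota$ such that $a\iota(y)+a'\iota(y')\notin E_j$ whenever $|a|+|a'|=1$ and $\operatorname{dist}(y,y')\ge1/j$. By compactness, $\mathcal O_j$ is open. To see that it is dense, approximate a given map by $\sum_i\chi_iv_i$, where $(\chi_i)$ is a finite partition of unity whose supports have diameter less than $1/j$. A $\sigma$-compact subspace of $Z$ has empty interior. We can therefore perturb the vectors $v_i$, one after another, to make them independent modulo $E$. Points at distance at least $1/j$ involve disjoint sets of indices, so the perturbed map lies in $\mathcal O_j$. Baire's theorem now proves the claim.

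\emph{Step 3: separation.} Let $\mathrm d(y)=\operatorname{dist}(y,Y)$, or $\mathrm d\equiv1$ if $Y$ is empty. For small $\epsilon>0$, the formula
\[
\lambda'(y)(p)=\lambda_2(y)(p)+\epsilon\,\mathrm d(y)\,|p-p_y|^2\,\iota(y)
\]
defines a continuous map $K\to C^m(\Sp;B)$. The compact set $\mathcal L'=\lambda'(K)$ contains $\mathcal L$, and its graphs cover $K$.

Suppose that the graphs of $\lambda'(y)$ and $\lambda'(y')$, with $y\ne y'$, share a point $a$ over $p$. Reducing modulo $E$ gives
\[
\mathrm d(y)|p-p_y|^2=\mathrm d(y')|p-p_{y'}|^2=0.
\]
So either $y\in Y$, and then $a\in Y$; or $y\notin Y$, and then $p=p_y$ and $a=y\notin Y$. The same alternative holds for $y'$. If $a\notin Y$, we get $y=a=y'$, which was excluded. Hence $y,y'\in Y$. Both sections then belong to $\mathcal L$, so they coincide.
\end{proof}

\subsection{Construction of the family}

Assume \ref{A4}, with $U$ so small that every $\varphi_t$ is injective on it. Put $\epsilon=t_*-(m+1)h$ and $s_j=j\epsilon$ for $j\ge1$. Let $K_j$ be the closure of $\varphi_h(U)\cap U_{s_j}$. By the Arzel\`a--Ascoli theorem and the bound on $z$ noted above, it is a compact subset of $U_{s_j}=\Sp\times B$.

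The map $\varphi_\epsilon$ takes the graph of a section at level $s_j$ to the graph of a section at level $s_{j+1}$. This defines a continuous map $\Phi_j$ of $C^m(\Sp;B)$ to itself. By \ref{A4}, it is injective and keeps disjoint graphs disjoint. Starting from the empty family, Lemma~\ref{lem:extend} yields compact families $\mathcal L_j$ such that
\[
\mathcal L_{j+1}\supset\Phi_j(\mathcal L_j),
\]
and such that the graphs in $\mathcal L_j$ are pairwise disjoint and cover $K_j$. Call $\zeta\in\mathcal L_j$ \emph{new} if $j=1$ or $\zeta\notin\Phi_{j-1}(\mathcal L_{j-1})$. Let $\mathcal M$ consist of the manifolds $M_\Gamma$ generated by the new sections, each taken at its own level. Assertion (i) follows from Lemma~\ref{lem:gen}.

Distinct new sections have distinct descendants in every later family $\mathcal L_j$. If their manifolds shared a nonzero point, its trajectory would cross a later level $s_j$ on both descendants, which is impossible. Now let $u\in U\setminus\Wss$ have level $s$, and choose $j$ with $s+h\le s_j<s+h+\epsilon$. Then $\varphi_{s_j-s}(u)$ belongs to $K_j$. It lies on a member of $\mathcal L_j$, which descends from a new section of level at most $s_j$. The manifold generated by that section contains $\varphi_t(u)$ as soon as $s+t>s_j+mh$, and in particular for $t\ge t_*$. This proves (ii).

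For (iii), fix $j$ with $s_j>s+h$. The point where the trajectory of $u'$ crosses $K_j$ depends continuously on $u'$ near $u$. As in the proof of Lemma~\ref{lem:extend}, so does the member of $\mathcal L_j$ through that point. The manifold generated by this member agrees with $M(u')$ over a fixed ball. The last assertion of Lemma~\ref{lem:gen} completes the proof. \qed

\section{Proof of Theorem~\ref{thm:three} and Proposition~\ref{prop:sharp}}\label{sect:three}

We first pass an extended SSM through the whole past of a given trajectory. All its other trajectories will start at points that carry a prescribed marker $\mu$. By a trajectory on an interval $I$, unbounded above, we mean a map $y$ with $\varphi_t(y(s))=y(s+t)$ for $s\in I$ and $t\ge0$.

\begin{lemma}\label{lem:ladder}
Under the hypotheses of Theorem~\ref{thm:three}, let $y:I\to V\setminus\Wss$ be a trajectory, and let $\mu\in X$. There is an extended $C^r$ SSM in $V$ that consists of $0$, of $y(I)$, and of the forward trajectories of some points in
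\[
c\mu+X_1\qquad\text{or}\qquad y(\min I)+c\mu+X_1,\qquad c>0.
\]
The second form occurs only if $I$ has a minimum.
\end{lemma}

\begin{proof}
Shift time so that $-1$ is interior to $I$ and $y(-1)$ is very close to $0$. Let $s$ and $p_0$ be the level and the angle of $y(-1)$. Take a small section $\zeta$ at level $s$ whose graph passes through $y(-1)$ and lies in $V$. Its image under $\varphi_1$ is a generator $\Pi_0$ with values in $X_1$, and $\Pi_0(p_0)=y(0)$.

If $I$ has a minimum, put $t_0=0$ and $t_1=\min I$. Otherwise choose $0=t_0>t_1>\cdots$ in $I$, tending to $\inf I$. Write $F_j=\varphi_{t_j-t_{j+1}}$.

\emph{Step 1: germs along the past.} We claim that, given $\Pi_j$, there is a $C^m$ germ $\Pi_{j+1}$ at $p_0$ with the following properties. It satisfies $\Pi_{j+1}(p_0)=y(t_{j+1})$ and takes values in $y(t_{j+1})+X_1$. Moreover, the $m$-jet of $F_j\circ\Pi_{j+1}-\Pi_j$ at $p_0$ has coefficients in $X_1$ and is as small as we wish.

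In case (b), let $\Pi_{j+1}$ be a polynomial in linear coordinates on $T_{p_0}\Sp$. The $i$-th derivative of $F_j\circ\Pi_{j+1}$ at $p_0$ is $DF_j$ applied to the $i$-th derivative of $\Pi_{j+1}$, plus terms involving lower derivatives. Since $DF_j$ maps $X_1$ onto a dense set, the coefficients can be chosen successively in $X_1$. The derivatives of $F_j$ take values in $X_1$ by Appendix~\ref{app:flow}.

In case (a), the number $a=\inf I$ is finite, because levels are positive and grow at unit rate. For small $\xi\in X_\Sigma$, solve
\[
v(t)=\xi(0)+\int_a^t\big[f(y(\tau)+v_\tau)-f(y(\tau))\big]\,d\tau\quad(a\le t\le0),\qquad v_a=\xi.
\]
This makes sense even if $a\notin I$, since $y$ is bounded and continuous. By the implicit function theorem, $v$ is a $C^m$ function of $\xi$. For each $\xi$, the curve $Y(t,\xi)=y(t)+v_t$, $t\in I$, is a trajectory. By \eqref{eq:cone}, $D_\xi Y(-1,0)$ is injective with range in $\mathcal C$. So $\pi\circ Y(-1,\cdot)$ is a local diffeomorphism, and there is a $C^m$ germ $\xi(p)$ with $\xi(p_0)=0$ and $\pi(Y(-1,\xi(p)))=\psi_s(p)$. Choose the section $\zeta$ above so that its graph is $Y(-1,\xi(p))$ near $p_0$. Then the germs $\Pi_j(p)=Y(t_j,\xi(p))$ satisfy $F_j\circ\Pi_{j+1}=\Pi_j$ exactly.

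\emph{Step 2: gluing.} Put $D_0=E_0=\Sp$. Choose closed discs $D_{j+1}\subset E_{j+1}$ about $p_0$, the first with half the radius of the second, inside the interior of $D_j$. Their radii are to tend to zero. (For $d=1$, they equal $\{p_0\}$.) Let $\chi_j$ be a rescaled standard cutoff function, equal to $1$ on $D_{j+1}$ and supported in the interior of $E_{j+1}$. Let $c_j\ge0$ be a smooth function whose zero set is $D_{j+1}$. Let $\Pi_j'$ be the sum of $\Pi_j$ and the Taylor polynomial of order $m$ of $F_j\circ\Pi_{j+1}-\Pi_j$. Define a continuous map from $C^m(E_{j+1};V)$ to $C^m(E_j;X)$ by
\[
\mathcal S_j(\Gamma)=\chi_j\,F_j\circ\Gamma+(1-\chi_j)\,\Pi_j'+c_j\,\mu.
\]
The $m$-jet of $F_j\circ\Pi_{j+1}-\Pi_j'$ at $p_0$ vanishes. Hence $\mathcal S_j(\Pi_{j+1})$ is as $C^m$-close to $\Pi_j$ as we wish, provided that the jet in Step 1, the disc $E_{j+1}$ and the function $c_j$ are small enough.

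If $I$ has no minimum, make these choices inductively, so small that the limits
\[
\Gamma_j=\lim_{i\to\infty}\mathcal S_j\circ\cdots\circ\mathcal S_{i-1}(\Pi_i)
\]
exist in $C^m(E_j;V)$ and $\Gamma_0$ is a generator. If $I$ has a minimum, put $\Gamma_1=\Pi_1+c_1\mu$, where $c_1\ge0$ is small and vanishes only at $p_0$, and put $\Gamma_0=\mathcal S_0(\Gamma_1)$. In either case,
\[
\Gamma_j=\mathcal S_j(\Gamma_{j+1}),\qquad\Gamma_j(p_0)=y(t_j),\qquad\Gamma_j=F_j\circ\Gamma_{j+1}\ \text{ on }D_{j+1}.
\]
Every $p\ne p_0$ belongs to a last disc $D_j$, and for this $j$ the point $\Gamma_j(p)$ has one of the two stated forms.

\emph{Step 3: the manifold.} The set $\mathcal D=\bigcup_j[t_j,\infty)\times D_j$ is locally a finite union of nested cylinders, and is a topological manifold with boundary. On it, $\Xi(t,p)=\varphi_{t-t_j}(\Gamma_j(p))$ is well defined and continuous, and $\varphi_\tau(\Xi(t,p))=\Xi(t+\tau,p)$. By Lemma~\ref{lem:gen}, $\Xi$ is injective for $t\ge0$, and hence everywhere. It follows that $M=\{0\}\cup\Xi(\mathcal D)$ is positively invariant, and that each $\varphi_\tau$ is injective on $M$.

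A point $\Xi(t,p)$ with $t\le mh+1$ later passes through the compact set $\Xi(\{mh+1\}\times\Sp)$, which does not contain $0$. By stability, these points avoid a neighbourhood of $0$. In this neighbourhood, $M$ agrees with $M_{\Gamma_0}$, and $\Xi^{-1}$ is continuous. Applying $\varphi_\tau$ with $\tau$ large shows that $\Xi^{-1}$ is continuous everywhere. Thus $M$ is an extended SSM.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The first assertion follows from Lemma~\ref{lem:ladder}. Suppose that a tessellation exists. Two points whose trajectories merge must lie in the same $M$, and therefore coincide.

Conversely, suppose that every $\varphi_t$ is injective on $V\setminus\Wss$. This set is then partitioned into maximal trajectories. The \emph{label} of a maximal trajectory is the class of its first point in $X/X_1$, or zero if it has no first point. Fix a nonzero $e\in\R^n$. The functions $\mu_q(\theta)=|\theta|^qe$, $0<q<1$, are linearly independent modulo $X_1$.

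Well-order the maximal trajectories so that each has fewer than continuum many predecessors. We choose manifolds by transfinite induction. Each will be a union of $\{0\}$ and of maximal trajectories whose labels span a space of dimension at most two.

Let $y$ be the next trajectory not yet covered. Its label and all labels used so far span a space of dimension less than the continuum. Choose $q$ so that the class of $\mu_q$ lies outside this space, and apply Lemma~\ref{lem:ladder} to $y$ and $\mu_q$. The starting points given by the lemma have classes outside this space. In particular, they do not belong to $X_1$, so they have no predecessors, and their forward trajectories are maximal. The labels of these trajectories occur in no earlier manifold. Hence the new manifold meets the earlier ones only at $0$, and the induction continues.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
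(i) Take $r=\ell=\lfloor\beta/\alpha\rfloor$; we may assume $\rho<\ell+1$. Choose $a\in(\alpha,0)$ slightly above $\alpha$, and $b$ slightly below $\beta$, such that $\rho a<b$. For small $\delta$, Proposition~\ref{prop:CHT}(ii) holds with each of the rates $a>\beta'>b$. (If no eigenvalue has real part above $\alpha$, the leaf for the rate $a$ is all of $X$.) The three kinds of leaves are nested, and they are graphs over strictly decreasing subspaces. Hence there is a solution $x$ outside $\Wss$ with $x_t=O(e^{at})$. There is also a solution $x'$, synchronized with $x$, such that $x_t-x'_t$ is not $O(e^{bt})$. For large $t$, both solve \eqref{eq:DDE}.

Suppose that both have tails on $C^\rho$ SSMs, given near $0$ as graphs of $\phi$ and $\phi'$ with slope at most $1/2$. The $\ell$-jets of $\phi$ and $\phi'$ at $0$ are fixed by the time-one map, so they agree by Lemma~\ref{lem:jets}(ii). Therefore $|\phi(\xi)-\phi'(\xi)|\le C|\xi|^\rho$, and
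\[
|Q(x_t-x_t')|\le\tfrac12|P(x_t-x_t')|+Ce^{\rho at}.
\]
Since $x_t-x_t'\notin\mathcal C$, this gives $x_t-x_t'=O(e^{\rho at})$, a contradiction.

(ii) Take a closed coordinate ball about an interior point $u$. For small $t>0$, the map $\varphi_t$ sends this ball into the chart and moves points by less than its radius. By Brouwer's theorem, $u$ lies in the image, so $u\in X_1$. The set $X_1$ is meagre, because nowhere differentiable functions are residual.

(iii) Here $\pi=P$ and $\psi_t=e^{At}$. Trajectories on a $C^m$ graph are therefore $C^m$ curves in $X$, and all points of the graph are $C^m$ functions. Let $u\notin\Wss$ be small and nowhere differentiable. Its solution is not $C^m$ on any subinterval of $[-h,(m-1)h]$. So $\varphi_t(u)$ is not a $C^m$ function when $t<mh$.

(iv) Let $b$ be a smooth function that vanishes on $[0,\infty)$ and is positive elsewhere. Consider
\[
\dot x_1(t)=-x_1(t),\qquad\dot x_2(t)=-3x_2(t)+b(x_1(t))\,x_2(t-h),
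\]
with $\Sigma=\{-1\}$. Near $0$, the half of an SSM with $x_1>0$ is a single trajectory, on which $x_2=cx_1^3$ for some $c\in\R$. Members of a tessellating family must have distinct values of $c$.

Fix a small constant $u_1<0$, and let $u_2$ range over a small two-dimensional disc. These initial data have the same asymptotic phase. Their trajectories never merge, because $b(x_1(t))>0$. They therefore lie on distinct members of the family. By continuity of the family, $c$ would be a continuous injection of a two-dimensional disc into $\R$, which is impossible.
\end{proof}

\section{Conclusions}

The theorem of \cite{BH25} says that trajectories approach an SSM. Under the same hypotheses, we have determined which of them lie on one. At a stable stationary state with backward uniqueness, the picture of \cite{HKLA23} survives in two forms. There is a continuous tessellation after a fixed smoothing time, and there is a tessellation from time zero by manifolds with boundary. Neither requires linearization or nonresonance.

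Some points remain open. The tessellation theorems use one more derivative of $f$ than Theorem~\ref{thm:one}, and we do not know whether this is necessary. For integer $r$, the best waiting time is determined only to lie between $rh$ and $(r+1)h$. The tessellation of Theorem~\ref{thm:three} relies on the axiom of choice, and we make no claim about its continuity. Finally, at a saddle one may ask for a family of SSMs that meet only along the unstable manifold. There we have treated individual trajectories only.

\appendix

\section{Smoothness of the semiflow}\label{app:flow}

If a solution is $C^j$ on $((j-1)h,\infty)$, with $1\le j\le k$, then $t\mapsto x_t$ is $C^j$ for $t>jh$. By \eqref{eq:DDE}, the solution is then $C^{j+1}$ on $(jh,\infty)$.

The map $u\mapsto x\in C([-h,t_2];\R^n)$ is $C^k$ \cite[Appendix B]{BH25}. By \eqref{eq:DDE}, so is the map $u\mapsto x|_{[0,t_2]}\in C^1([0,t_2];\R^n)$. Hence the derivatives $D_u^i\varphi_t$, $i\le k$, take values in $X_1$ for $t>0$. For $t>h$, they are jointly continuous in $(t,u)$ in the operator norm.

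Suppose that $\varphi$ is jointly $C^j$ on $\{t>jh\}$, with $j<k$. Then
\[
\partial_t\varphi_t(u)=\big(\theta\mapsto f(\varphi_{t+\theta}(u))\big)
\]
is jointly $C^j$ on $\{t>(j+1)h\}$. All partial derivatives of $\varphi$ of order $j+1$ therefore exist and are continuous there. This proves the joint smoothness by induction.

\section{Smoothness of invariant graphs}\label{app:jets}

The following lemma is a form of the fibre contraction argument of Hirsch and Pugh \cite{HP70}. Let $F$ be a $C^m$ map from a convex open subset of $X$ into $X$. Suppose that its derivatives of orders $1,\dots,m$ are bounded, and that $\sup\|DF-T(1)\|$ is sufficiently small. A \emph{jet} is the $\ell$-jet $(a,J_1,\dots,J_\ell)$ of a graph over $X_\Sigma$ at one of its points $a$, with $\|J_1\|\le1$.

\begin{lemma}\label{lem:jets}
The map $F$ takes jets to jets, and the following hold.
\begin{enumerate}[label=\upshape(\roman*)]
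\item Along an orbit of jets, $J_1,\dots,J_\ell$ are bounded in terms of their initial values.
\item Consider a sequence of orbit segments of jets, over points $a^\nu_{-N_\nu},\dots,a^\nu_0$, with $N_\nu\to\infty$ and with uniformly bounded initial jets. Suppose that $a^\nu_{-i}\to a_{-i}$ as $\nu\to\infty$, for each $i$. Then the jets at $a_0^\nu$ converge, and the limit depends only on $(a_{-i})$. If all $a_{-i}$ are $0$ and $DF(0)=T(1)$, the limit has $J_1=0$.
\item Let $r$ be a non-integer. Let $\phi$ be a $1$-Lipschitz $C^\ell$ map on a convex set, with bounded derivatives, whose graph $F$ maps into itself. Put $\Theta=PF\circ(\mathrm{id}+\phi)$ and $J=D^\ell\phi$. Then, with $C$ independent of $j$,
\[
|J(\Theta^j\xi)-J(\Theta^j\xi')|\le e^{(\beta'-\ell\alpha')j}\,|J(\xi)-J(\xi')|+C\,|\Theta^j\xi-\Theta^j\xi'|^{r-\ell},
\]
and $|\xi-\xi'|\le e^{-\alpha'j}|\Theta^j\xi-\Theta^j\xi'|$.
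\end{enumerate}
\end{lemma}

\begin{proof}
The image of the graph of $\phi$ is the graph of the map $\tilde\phi$ defined by $\tilde\phi\circ\Theta=QF\circ(\mathrm{id}+\phi)$. Here $\|D\Theta^{-1}\|\le e^{-\alpha'}$. Differentiation gives
\[
\tilde J_1=Q\,DF\,(\mathrm{id}+J_1)\,D\Theta^{-1},\qquad\|\tilde J_1\|\le1,
\]
and, for $2\le i\le\ell$,
\[
\tilde J_i=(Q-\tilde J_1P)\,DF\;J_i[D\Theta^{-1},\dots,D\Theta^{-1}]+\mathcal R_i(a,J_1,\dots,J_{i-1}).
\]
The terms $\mathcal R_i$ are continuous, and are bounded when the lower jets are. For two slopes at the same point,
\[
\tilde J_1-\tilde J_1'=(Q-\tilde J_1'P)\,DF\,(J_1-J_1')\,D\Theta^{-1}.
\]
Thus, for every $i\le\ell$, the map $J_i\mapsto\tilde J_i$ has Lipschitz constant at most $e^{\beta'-i\alpha'}\le e^{\beta'-r\alpha'}<1$. Assertion (i) follows by induction on $i$.

For (ii), suppose that the jets of order less than $i$ converge at every fixed position $-j$. Let $\Delta_j$ be the upper limit, as $\nu,\nu'\to\infty$, of the distance between the $i$-th order jets at $a^\nu_{-j}$ and $a^{\nu'}_{-j}$. Then $\Delta_j\le e^{\beta'-r\alpha'}\Delta_{j+1}$, and $(\Delta_j)$ is bounded by (i). So $\Delta_j=0$ for all $j$. Interlacing two sequences shows that the limit depends only on $(a_{-i})$. The last claim follows by comparison with jets of zero slope at $0$.

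For (iii), we have $m=\ell+1$. The jet $\tilde J_\ell$ is therefore a Lipschitz function of $a$ and of the lower jets, and these are Lipschitz functions of $\xi$. Since $J$ is bounded, we obtain
\[
|J(\Theta\xi)-J(\Theta\xi')|\le e^{\beta'-\ell\alpha'}|J(\xi)-J(\xi')|+C|\xi-\xi'|^{r-\ell}.
\]
Iterate this inequality, using $|\xi-\xi'|\le e^{-\alpha'}|\Theta\xi-\Theta\xi'|$. The error terms form a geometric series with ratio $e^{\beta'-r\alpha'}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Let $F$ be the time-one map of the modified equation. By Gronwall's inequality, it satisfies the hypotheses of Lemma~\ref{lem:jets} on all of $X$. For each $1$-Lipschitz $\phi$, the map $PF\circ(\mathrm{id}+\phi)$ is a small Lipschitz perturbation of $T(1)|_{X_\Sigma}$. Hence $F^j(X_\Sigma)$ is the graph of a $1$-Lipschitz $C^k$ map $\phi_j$ defined on all of $X_\Sigma$.

The map $F$ contracts the vertical distance to $W_G$ by a factor of at most $e^{\beta'}$. Since $\phi_G$ is bounded, $\phi_j\to\phi_G$ uniformly. If $\xi_j\to\xi$, the backward orbits of the points $\xi_j+\phi_j(\xi_j)$ in the preceding graphs converge term by term to the backward orbit of $\xi+\phi_G(\xi)$ in $W_G$. By Lemma~\ref{lem:jets}(i) and (ii), the jets of $\phi_j$ are bounded and converge locally uniformly. Thus $\phi_G$ is $C^\ell$ with bounded derivatives, and $D\phi_G(0)=0$.

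If $r$ is not an integer, apply Lemma~\ref{lem:jets}(iii) to the $j$-th preimages of two given points, and let $j\to\infty$. This gives the H\"older estimate.
\end{proof}

\end{document}
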